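\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=magenta,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem*{thm2}{Theorem}
\theoremstyle{definition}
\newtheorem{rmk}[equation]{Remark}

\newcommand{\G}{\mathbf{G}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\X}{\mathrm{X}}
\newcommand{\Y}{\mathrm{Y}}
\newcommand{\Z}{\mathrm{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\Hc}{\mathrm{H}_c}
\newcommand{\R}{\mathrm{R}}
\newcommand{\Rg}{\mathrm{R}\Gamma}
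\newcommand{\Rgc}{\mathrm{R}\Gamma_c}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\exc}{\chi_{\mathrm{exc}}}

\begin{document}

\title{Coxeter orbits and torsion: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Dudas: in the Coxeter case, the principal block part of the integral $\ell$-adic cohomology of the Deligne--Lusztig variety $\Y(\dot c)$ has no torsion. The argument is the same in all types, E$_7$ and E$_8$ included. It does not assume that the shape of the Brauer tree is known, but determines it along the way.
\end{abstract}

\section*{Introduction}

Let $G=\G^F$ be a finite reductive group, with $\G$ quasi-simple. A Coxeter element $c$ gives rise to a Deligne--Lusztig variety $\X$ and to a Galois covering $\Y=\Y(\dot c)$ of $\X$, whose group is a Coxeter torus $T_c$. Lusztig computed the cohomology of $\X$ with coefficients of characteristic zero in \cite{Lu}.

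Take now coefficients in the ring of integers $\Lambda$ of a large finite extension of $\mathbb{Q}_\ell$. Suppose that we are in the \emph{Coxeter case}, where the order of $q$ modulo $\ell$ is the Coxeter number (see Section \ref{se:review}). The principal $\ell$-block of $G$ then has cyclic defect. Hiss, L\"ubeck and Malle predicted its Brauer tree from the cohomology of $\X$ \cite{HLM}, and Brou\'e predicted that the cohomology complex of $\Y$ induces a derived equivalence. Dudas reduced both predictions to the absence of torsion \cite{Du1}, and the statement needed is the following.

\begin{thm2}
Let $b$ and $b'$ be the principal block idempotents of $\Lambda G$ and $\Lambda T_c$. In the Coxeter case, for $G$ of any type, the $\Lambda$-modules $b\Hc^i(\Y,\Lambda)b'$ are torsion-free.
\end{thm2}

This was proved by Dudas in \cite{Du2} whenever the Brauer tree has the predicted shape. That shape was known from case-by-case work outside types E$_7$ and E$_8$, and was established in general by Dudas and Rouquier \cite{DR}, using stable categories. The proof in \cite{Du2} has two steps. First, the torsion is shown to be cuspidal, by means of Abhyankar's lemma and the ramification computations of \cite{BR2}. Then the cuspidal modules are located in the cohomology. This requires two separate arguments, one of which rests on partial Gelfand--Graev modules and on \cite[Theorem 3.10]{BR2}.

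We keep the first step, but prove it by a change of coordinates on $\Gm^2$. We replace the second step, together with the determination of the tree, by an inspection of the minimal complex of projective modules representing the cohomology. Call \emph{height} of a unipotent character of the block the degree in which it occurs in the cohomology of $\X$, and let $r=\dim\X$. Above degree $r$, the minimal complex involves no projective cover of a cuspidal module. Reading the complex from the top down, one finds that its term of degree $i>r$ only involves characters of height at least $i-1$. So from degree $r+2$ on, the terms have no cuspidal composition factor at all. Degree $r+1$ is settled by looking at a socle. No Gelfand--Graev module, stable category or table of Brauer trees is used.

Several ingredients are borrowed, and we include their proofs. The reduction to cuspidal torsion, Proposition \ref{prop:levi} and the filtration used in Proposition \ref{prop:middle}(ii) come from \cite{Du2}. Proposition \ref{prop:middle} is a form of a result of Bonnaf\'e and Rouquier \cite[\S 8]{BR1}. The idea of obtaining the edges of the tree from Harish-Chandra induction and from eigenspaces of the Frobenius is in \cite{Du1}, where the second construction needs a hypothesis on the torsion. The closest precedent for Section \ref{se:main} is the work of Craven, Dudas and Rouquier \cite[\S\S 3--4]{CDR}. For $\ell\nmid|T_c|$ they extract projective modules from summands of $\Rgc(\X,\Lambda)$ with cuspidal torsion, and they also study perfect complexes over cyclic blocks with two non-zero rational cohomology groups. The complex $\Rgc(\Y,\Lambda)$ has recently been studied from other angles by Eteve \cite{Et} (derived endomorphisms) and Muller \cite{Mu} (Alvis--Curtis duality). We do not rely on their results.

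Section \ref{se:prelim} collects standard tools. Section \ref{se:general} recalls the characteristic zero theory and contains all the geometry. Section \ref{se:main} is algebraic: it determines the tree and proves the theorem.

\section{Preliminaries}\label{se:prelim}

We fix an $\ell$-modular system $(K,\Lambda,k)$, large enough for all the finite groups considered. The letter $\cO$ stands for one of these three rings. Given a $\Lambda$-module $M$, or a complex of free $\Lambda$-modules, we write $KM=K\otimes_\Lambda M$ and $\overline M=k\otimes_\Lambda M$.

\subsection{Homological tools}

Let $H$ be a finite group and $(C,d)$ a bounded complex of finitely generated projective $\Lambda H$-modules. Let $B^i\subset C^i$ be the image of $d$. Since $C^i/\mathrm{Ker}\,d\simeq B^{i+1}$ is free over $\Lambda$, the modules $\rH^i(C)$ and $C^i/B^i$ have the same torsion submodule. Therefore
\begin{equation}\label{eq:tor}
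\Tor_1^\Lambda(\rH^i(C),k)\simeq \mathrm{Ker}\big(\overline{B^i}\longrightarrow \overline{C^i}\big).
\end{equation}
This module vanishes if and only if $\rH^i(C)$ is torsion-free. For any complex $C$ of $\Lambda H$-lattices we also have the universal coefficient sequence
\begin{equation}\label{eq:uct}
0\longrightarrow \overline{\rH^i(C)}\longrightarrow \rH^i(\overline C)\longrightarrow \Tor_1^\Lambda(\rH^{i+1}(C),k)\longrightarrow 0.
\end{equation}

We say that $C$ is \emph{minimal} if $B^i\subset\mathrm{rad}\,C^i$ for all $i$. Every perfect complex is quasi-isomorphic to a minimal one, obtained by removing contractible summands.

\begin{lem}\label{lem:minimal}
Let $C$ be minimal.
\begin{enumerate}
\item[\rm(i)] For every simple $kH$-module $S$ we have
\[\Hom_{\Lambda H}(C^i,S)=\Hom_{\Lambda H}(C^i/B^i,S)\simeq\Hom_{D^b(kH)}(\overline C,S[-i]).\]
\item[\rm(ii)] If $\rH^i(\overline C)=0$ for $i<r$, then $C^i=0$ for $i<r$, and $\rH^r(\overline C)$ contains the socle of $\overline{C^r}$.
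\end{enumerate}
\end{lem}

\begin{proof}
Any map $C^i\to S$ kills $B^i$, which gives (i). If a simple submodule of $\overline{C^i}$ were not killed by $d$, its injective hull in $\overline{C^i}$ would be sent isomorphically onto a direct summand of $\overline{C^{i+1}}$, contrary to minimality. So $d$ kills socles. Applied to the lowest non-zero term, this gives (ii).
\end{proof}

\subsection{Geometric tools}

Let $\Z$ be a quasi-projective variety over $\overline{\mathbb F}_p$, with $p\neq\ell$, on which $H$ acts. We use the usual formalism of the complexes $\Rgc(\Z,\cO)\in D^b(\cO H)$: change of coefficients, open-closed triangles and the K\"unneth formula (see \cite[\S 3]{BR1}). We also use the following standard facts.
\begin{itemize}
\item If the stabilizers of points are $\ell'$-groups, then $\Rgc(\Z,\Lambda)$ is perfect. If $\ell\nmid|H|$ or $\cO=K$, then $\Hc^i(H\backslash\Z,\cO)=\Hc^i(\Z,\cO)^H$.
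\item If $\Z$ is smooth and affine of pure dimension $r$, then $\Hc^i(\Z,\cO)=0$ for $i<r$.
\item If $\Z$ is smooth and projective of pure dimension $r$, and $\cO$ is a field, then $\Rg(\Z,\cO)^*\simeq\Rg(\Z,\cO)[2r]$ in $D^b(\cO H)$.
\item An automorphism of finite order prime to $p$ with no fixed point has Lefschetz number zero \cite[Theorem 3.2]{DL}.
\end{itemize}

\section{Geometric results on the torsion}\label{se:general}

After recalling what is known over $K$, we prove two facts about the cohomology over $\Lambda$. Projective covers of cuspidal modules do not appear above the middle degree, and the torsion is cuspidal.

\subsection{Coxeter varieties}

Let $\G$ be a quasi-simple group over $\overline{\mathbb F}_p$ and $F$ a Steinberg endomorphism. Let $\delta\ge1$ be minimal such that $F^\delta$ is a split Frobenius endomorphism, say over $\mathbb F_{q^\delta}$. Groups of $F$-fixed points are written in ordinary type. Fix an $F$-stable Borel subgroup $\B=\T\U$, with $\T$ an $F$-stable maximal torus. Let $W$ be the Weyl group, $\Delta$ the set of simple roots and $\phi$ the permutation of $\Delta$ induced by $F$.

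All subsets $I\subset\Delta$ will be $\phi$-stable. We put $r_I=|I/\phi|$ and $r=r_\Delta$, and we call $J\subset I$ \emph{maximal} if $r_J=r_I-1$. The standard parabolic subgroup of type $I$ has Levi decomposition $\bL_I\U_I$, and we put $\V_I=\U\cap\bL_I\simeq\U/\U_I$. Harish-Chandra induction $\R_{L_I}^G$ and restriction ${}^*\R_{L_I}^G=(-)^{U_I}$ are exact and biadjoint, and they commute with change of coefficients. A module is \emph{cuspidal} if all its proper Harish-Chandra restrictions vanish. Thus cuspidality passes to subquotients and extensions, and to the reduction of a lattice with cuspidal character.

Let $c$ be a Coxeter element, that is, a product of simple reflections with one factor from each $\phi$-orbit. Let $\dot c\in N_\G(\T)$ be an $F^\delta$-stable representative, and put
\[\X=\{g\B\mid g^{-1}F(g)\in\B c\B\},\qquad \Y=\{g\U\mid g^{-1}F(g)\in\U\dot c\U\}.\]
The map $\Y\to\X$ is a $G$-equivariant torsor under $T_c=\T^{cF}$.

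By \cite[Theorem 2.6]{Lu}, there are representatives $\beta_1,\dots,\beta_r$ of $\Delta/\phi$ such that $\X$ is $U$-equivariantly isomorphic to $\X_\Delta$, where
\[\X_I=\Big\{v\in\V_I\ \Big|\ v^{-1}F(v)\in\prod_{\beta_j\in I}\big(\U_{\beta_j}\smallsetminus\{1\}\big)\Big\}.\]
The same theorem identifies $\X_I$ with a Coxeter variety of $\bL_I$. In particular its Euler characteristic is non-zero, being the degree of a Deligne--Lusztig character \cite[Theorem 7.1]{DL}.

The coordinates $y_j$ of $v^{-1}F(v)$ make $\X_I$ a $V_I$-torsor over $\Gm^{r_I}$. So $\X_I$ is smooth and affine of pure dimension $r_I$. If $J$ is maximal in $I$, the projection $\V_I\to\V_J$ and the remaining coordinate give an isomorphism of $V_J$-torsors over $\Gm^{r_I}$
\begin{equation}\label{eq:quotient}
(U_J\cap L_I)\backslash\X_I\simeq\X_J\times\Gm .
\end{equation}
By \cite[Corollary 2.10]{Lu}, it induces an isomorphism of $KL_J$-modules
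\begin{equation}\label{eq:restriction}
{}^*\R_{L_J}^{L_I}\,\Hc^i(\X_I,K)\simeq\Hc^{i-1}(\X_J,K)\oplus\Hc^{i-2}(\X_J,K)(-1)
\end{equation}
which commutes with $F^\delta$. The twist $(-1)$ multiplies the action of $F^\delta$ by $q^\delta$. A detailed account of \eqref{eq:quotient} can be found in \cite[\S 1.3]{Mu}.

\subsection{The Coxeter case}\label{se:review}

From now on we work in the setting of \cite[\S 2.2]{Du2}. The prime $\ell\neq p$ does not divide $|W^F|$. It divides $\Phi_h(q)$, and $q$ has order $h$ modulo $\ell$, where $h$ is the Coxeter number of $(W,F)$. For Suzuki and Ree groups, the condition involving $h$ is replaced by $\ell\mid|T_c|$.

Write $T_c=T_\ell\times T_{\ell'}$ for the decomposition into $\ell$-part and $\ell'$-part. Put $\Y_\ell=\Y/T_{\ell'}$. This is a $T_\ell$-torsor over $\X$, and $\Rgc(\Y_\ell,\Lambda)=\Rgc(\Y,\Lambda)b'$. This complex of $\Lambda G$-modules is perfect, since the stabilizers in $G$ of the points of $\Y$ are $p$-groups. We need the following classical results, for which \cite[\S 2]{Du1} is a convenient guide.

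\begin{enumerate}
\item[(C1)] The group $T_\ell$ is cyclic and non-trivial, and $\ell$ does not divide $|G|/|T_c|$. For $I\neq\Delta$, it does not divide $|L_I|$.

\item[(C2)] For every $I$, the $KL_I$-module $\bigoplus_i\Hc^i(\X_I,K)$ is multiplicity-free \cite[1.18 and Theorem 6.1]{Lu}. Let $\cU$ be the set of irreducible constituents of $\bigoplus_i\Hc^i(\X,K)$. Each $\chi\in\cU$ occurs in a single degree $n(\chi)\ge r$, its \emph{height}, and $F^\delta$ acts on it by a scalar $\lambda(\chi)\in\Lambda$. These scalars are distinct, and by \cite[Theorem 6.1]{Lu}
\[\chi(1)\,\lambda(\chi)\prod_{\chi'\in\cU\smallsetminus\{\chi\}}\big(\lambda(\chi)-\lambda(\chi')\big)=\pm|G|/|T_c|.\]
The right-hand side is a unit, so the $\lambda(\chi)$ remain distinct in $k$.

\item[(C3)] The $T_\ell$-invariant part of $\Hc^\bullet(\Y_\ell,K)$ is $\Hc^\bullet(\X,K)$. Every other $T_\ell$-isotypic part is concentrated in degree $r$, and affords an irreducible, cuspidal, non-unipotent character of $G$ \cite[6.8, 8.3 and 9.9]{DL}. We call these characters \emph{exceptional}. Let $\exc$ be the sum of the distinct ones.

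\item[(C4)] The principal block consists of $\cU$ and of the exceptional characters \cite[Theorem 5.24]{BMM}. Its Brauer tree \cite[Chapter VII]{Fe} has vertex set $\cU\cup\{\exc\}$. The edges are the simple $kG$-modules $S$ of the block, and the character of the projective cover of $S$ over $\Lambda$ is the sum of the two ends of $S$. Dually, the composition factors of the reduction of an irreducible character are the edges at its vertex, each with multiplicity one.
\end{enumerate}

Nothing is assumed about the shape of the tree. We give the vertex $\exc$ the height $r-1$.

\subsection{Cuspidal modules and the middle degree}

\begin{prop}\label{prop:middle}
\begin{enumerate}
\item[\rm(i)] Let $\cO$ be $K$ or $k$, and let $S$ be a simple cuspidal $\cO L_I$-module. Then $\Hom_{D^b(\cO L_I)}(\Rgc(\X_I,\cO),S[-i])=0$ for $i>r_I$. In particular, if $\cO L_I$ is semisimple, then $\Hc^i(\X_I,\cO)$ has no cuspidal constituent for $i>r_I$.
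\item[\rm(ii)] Let $S$ be a simple cuspidal $kG$-module. Then $\Hom_{D^b(kG)}(\Rgc(\Y_\ell,k),S[-i])=0$ for $i>r$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) The argument applies to any connected reductive group, so we write it for $I=\Delta$. The variety $\X$ has a smooth projective compactification $\overline\X$, whose boundary is stratified by the Deligne--Lusztig varieties of the proper subwords of $c$ \cite[9.11]{DL}. Each of these words lies in a proper $F$-stable standard parabolic subgroup of $W$. Hence the cohomology complex of each stratum is Harish-Chandra induced from a proper Levi subgroup \cite[1.17]{Lu}. By adjunction, such a complex admits no non-zero morphism to a shift of $S$, nor from a shift of the cuspidal module $S^*$. With Poincar\'e duality, we get
\begin{align*}
\Hom(\Rgc(\X,\cO),S[-i])&\simeq\Hom(\Rg(\overline\X,\cO),S[-i])\\
&\simeq\Hom(S^*,\Rg(\overline\X,\cO)[2r-i])\\
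&\simeq\Hom(S^*,\Rgc(\X,\cO)[2r-i]).
\end{align*}
The last space is zero when $2r-i<r$, because $\X$ is smooth and affine.

(ii) The direct image on $\X$ of the constant sheaf $k$ on $\Y_\ell$ is locally free of rank one over $kT_\ell$. The radical filtration of $kT_\ell$ induces a $G$-equivariant filtration on it, whose successive quotients are the constant sheaf $k$. So $\Rgc(\Y_\ell,k)$ is an iterated extension of copies of $\Rgc(\X,k)$, and (i) applies.
\end{proof}

\subsection{The torsion is cuspidal}

\begin{prop}\label{prop:levi}
For $I\neq\Delta$, the modules $\Hc^i(\X_I,\Lambda)$ are torsion-free.
\end{prop}

\begin{proof}
We use induction on $r_I$, the variety $\X_\varnothing$ being a point. By \eqref{eq:quotient} and induction, the torsion submodule $N$ of $\Hc^i(\X_I,\Lambda)$ is cuspidal. Suppose that $N\neq0$. By \eqref{eq:uct} we have $\Hc^{i-1}(\X_I,k)\neq0$, so that $i>r_I$, and $\overline N$ embeds in $\Hc^i(\X_I,k)$. Since $kL_I$ is semisimple, this contradicts Proposition \ref{prop:middle}(i).
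\end{proof}

To pass to $\Y_\ell$, we show that \eqref{eq:quotient} holds for it as well.

\begin{prop}\label{prop:cover}
If $I$ is maximal in $\Delta$, then the varieties $U_I\backslash\Y_\ell$ and $\X_I\times\Gm$ are isomorphic. Consequently, the torsion submodule of $\Hc^i(\Y_\ell,\Lambda)$ is cuspidal.
\end{prop}

\begin{proof}
Identify $T_\ell$ with $\mu_m$, where $m=|T_\ell|$. The group $U$ acts freely on $\X$, so $\Y_\ell$ descends to a $\mu_m$-torsor over $U\backslash\X=\Gm^r$. By Kummer theory, this torsor has an equation $z^m=y_1^{a_1}\cdots y_r^{a_r}$. Pulling back to $U_I\backslash\X=\X_I\times\Gm$ gives
\[U_I\backslash\Y_\ell\simeq\{(x,y,z)\in\X_I\times\Gm^2\mid z^my^{-a}=f(x)\},\]
where $a$ is an integer and $f$ is an invertible function on $\X_I$.

We claim that $\ell\nmid a$. If not, the quotient of this variety by $\mu_{m/\ell}$ is $\X'\times\Gm$, where $\X'$ is the $\mu_\ell$-torsor over $\X_I$ with equation $w^\ell=f(x)$. Here $w=z^{m/\ell}y^{-a/\ell}$, and $\mu_\ell$ acts only on $w$. The exceptional characters are cuspidal, so $T_\ell$ acts trivially on $\Hc^\bullet(U_I\backslash\Y_\ell,K)$ by (C3). Hence $\mu_\ell$ acts trivially on $\Hc^\bullet(\X',K)$. The Lefschetz number of a generator of $\mu_\ell$ on $\X'$ is therefore the Euler characteristic of $\X_I$, which is non-zero. This is absurd, as the generator has no fixed point.

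So there are integers $a',m'$ with $aa'+mm'=1$. The map $(y,z)\mapsto(z^my^{-a},\,z^{a'}y^{m'})$ is an automorphism of $\Gm^2$. In the new coordinates, the equation prescribes the first coordinate and leaves the second one free. This gives $U_I\backslash\Y_\ell\simeq\X_I\times\Gm$.

By Proposition \ref{prop:levi}, the module ${}^*\R_{L_I}^G\Hc^i(\Y_\ell,\Lambda)=\Hc^i(U_I\backslash\Y_\ell,\Lambda)$ is thus torsion-free for every maximal $I$. The last assertion follows.
\end{proof}

\section{Cuspidal composition factors in the minimal complex}\label{se:main}

We first cut the cohomology complex into pieces that carry at most one unipotent character each. A single lemma on these pieces then gives both the tree and the theorem.

\subsection{Eigenspaces of the Frobenius}

Let $\mathscr C$ be a minimal complex representing $b\Rgc(\Y_\ell,\Lambda)$. The action of $F^\delta$ is represented by a chain endomorphism $\varphi$ of $\mathscr C$. The finite commutative $\Lambda$-algebra $\Lambda[\varphi]$ is a product of local rings, and $\mathscr C$ splits accordingly into a direct sum of minimal complexes. We call them the \emph{eigenspaces} of $\mathscr C$. Every eigenspace $C$ has the following properties.

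\begin{enumerate}
\item[(E1)] We have $C^i=0$ for $i<r$, and $\rH^r(\overline C)$ contains the socle of $\overline{C^r}$. This follows from Lemma \ref{lem:minimal}(ii), as $\Y_\ell$ is smooth and affine.
\item[(E2)] For $i>r$, the module $C^i$ has no simple cuspidal quotient. This follows from Lemma \ref{lem:minimal}(i) and Proposition \ref{prop:middle}(ii).
\item[(E3)] The torsion of $\rH^i(C)$ is cuspidal, by Proposition \ref{prop:cover}.
\item[(E4)] Apart from exceptional characters, which lie in degree $r$, the cohomology of $KC$ has at most one constituent $\chi\in\cU$. It occurs once, in degree $n(\chi)$. This follows from (C2) and (C3), since the eigenvalues $\lambda(\chi)$ occurring in $C$ are equal in $k$.
\end{enumerate}

\begin{lem}\label{lem:key}
Let $C$ be an eigenspace, let $i>r$, and let $S$ be a simple quotient of $C^i$. Then one end of the edge $S$ is a constituent of $\rH^i(KC)$ or of $KC^{i+1}$. In particular, if the highest non-zero term of $C$ has degree $i>r$, then $\rH^i(KC)\neq0$.
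\end{lem}

\begin{proof}
By minimality, $S$ is a quotient of $C^i/B^i$. The torsion of this module is cuspidal by (E3), and $S$ is not cuspidal by (E2). So $S$ is a quotient of the torsion-free quotient of $C^i/B^i$. The character of this lattice is that of $\rH^i(KC)\oplus KB^{i+1}$, and we conclude by (C4).
\end{proof}

\subsection{The Brauer tree}

The edges far from the exceptional vertex will come from Levi subgroups. The next lemma, which is implicit in \cite[\S 7]{Lu}, provides the characters to be induced.

\begin{lem}\label{lem:eigenvalue}
Let $\lambda$ be an eigenvalue of $F^\delta$ on $\Hc^i(\X_I,K)$, with $i>r_I$. Then $q^{-\delta}\lambda$ is an eigenvalue on $\Hc^{i-2}(\X_J,K)$ for some $J$ maximal in $I$.
\end{lem}

\begin{proof}
The $\lambda$-eigenspace is not cuspidal, by Proposition \ref{prop:middle}(i). So by \eqref{eq:restriction} there is a maximal $J\subset I$ for which either the conclusion holds, or $\lambda$ is an eigenvalue on $\Hc^{i-1}(\X_J,K)$. In the second case, induction on $r_I$ shows that $q^{-\delta}\lambda$ is an eigenvalue on $\Hc^{i-3}(\X_{J'},K)$ for some $J'$ maximal in $J$. This space embeds in $\Hc^{i-2}(\X_J,K)$, again by \eqref{eq:restriction}.
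\end{proof}

\begin{prop}\label{prop:tree}
Each $\chi\in\cU$ is joined by an edge $S_\chi$ to a vertex of height $n(\chi)-1$, and every edge is of this form. The module $S_\chi$ is cuspidal if and only if $n(\chi)=r$.
\end{prop}

\begin{proof}
Suppose that $n(\chi)=r$, and let $C$ be the eigenspace carrying $\chi$. By (E4), the cohomology of $KC$ lies in degree $r$. By Lemma \ref{lem:key} and (E1), the complex $C$ is therefore reduced to the projective module $C^r$. The only unipotent constituent of $KC^r$ is $\chi$, with multiplicity one. Since every edge has a unipotent end, $C^r$ is indecomposable with character $\chi+\exc$. Its head $S_\chi$ occurs in the reduction of an exceptional character, so it is cuspidal.

Suppose that $n=n(\chi)>r$. By Lemma \ref{lem:eigenvalue}, there are a maximal $I\subset\Delta$ and an irreducible constituent $\psi$ of $\Hc^{n-2}(\X_I,K)$ on which $F^\delta$ acts by $q^{-\delta}\lambda(\chi)$. By (C2) and \eqref{eq:restriction}, the character $\psi$ occurs exactly twice in ${}^*\R_{L_I}^G\Hc^\bullet(\X,K)$. It occurs in degree $n$ with eigenvalue $\lambda(\chi)$, and in degree $n-1$ with eigenvalue $q^{-\delta}\lambda(\chi)$. As the exceptional characters are cuspidal, adjunction gives
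\[b\R_{L_I}^G(\psi)=\chi+\chi',\qquad\text{where } n(\chi')=n-1\text{ and }\lambda(\chi')=q^{-\delta}\lambda(\chi).\]
Since $\ell\nmid|L_I|$, this is the character of a projective module, necessarily indecomposable. Its head $S_\chi$ is a quotient of a Harish-Chandra induced module, so it is not cuspidal.

The edges $S_\chi$ are distinct, because $\chi$ is the higher end of $S_\chi$. A tree with $|\cU|+1$ vertices has $|\cU|$ edges, so there is no other.
\end{proof}

\begin{rmk}
The eigenvalues $\lambda(\chi)$ are distinct, so at most one edge goes upwards from a given unipotent vertex. The tree is thus a union of lines issuing from $\exc$. Along each line the height increases by one at every step, and the unipotent characters stay in one Harish-Chandra series. This is the shape predicted in \cite{HLM} and proved in \cite{DR}.
\end{rmk}

\subsection{Main result}

\begin{thm}\label{thm:main}
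In the setting of Section \ref{se:review}, the $\Lambda$-modules $b\Hc^i(\Y,\Lambda)b'=b\Hc^i(\Y_\ell,\Lambda)$ are torsion-free.
\end{thm}

\begin{proof}
Let $C$ be an eigenspace. By \eqref{eq:tor} and (E3), it suffices to show that $\overline{B^i}$ has no non-zero cuspidal submodule. For $i\le r$ we have $B^i=0$. Write $P_\chi$ for the projective cover of $S_\chi$ over $\Lambda$. We first claim that
\begin{equation}\label{eq:height}
\text{for } i>r,\text{ all the constituents of } KC^i \text{ have height at least } i-1.
\end{equation}
We argue by descending induction on $i$, the claim being empty for large $i$. Let $P_\chi$ be a summand of $C^i$. The constituents of $\rH^i(KC)$ have height $i$, and those of $KC^{i+1}$ have height at least $i$ by induction. By Lemma \ref{lem:key}, one end of $S_\chi$ therefore has height at least $i$. By Proposition \ref{prop:tree}, both ends have height at least $i-1$. This proves \eqref{eq:height}.

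\smallskip
\emph{The case $i\ge r+2$.} By \eqref{eq:height}, the constituents of $KB^i$ have height at least $r+1$. The ends of a cuspidal edge have heights $r-1$ and $r$. So $\overline{B^i}$ has no cuspidal composition factor.

\smallskip
\emph{The case $i=r+1$.} We may assume that $C^{r+1}\neq0$. By Lemma \ref{lem:key} and (E4), all the constituents of $\rH^r(KC)$ are then exceptional. By \eqref{eq:uct} and (E3), it follows that $\rH^r(\overline C)$ is cuspidal. Hence so is the socle of $\overline{C^r}$, by (E1). The socle of a projective $kG$-module is isomorphic to its head, so $C^r$ is a direct sum of modules $P_\chi$ with $n(\chi)=r$.

The kernel of $d\colon C^r\to C^{r+1}$ has only exceptional constituents, and by \eqref{eq:height} its image has none. So this kernel is the intersection of $C^r$ with the exceptional part of $KC^r$. Therefore $B^{r+1}$ is a direct sum of lattices $M_\chi$ with $n(\chi)=r$, where $M_\chi$ is the torsion-free quotient of $P_\chi$ with character $\chi$.

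Consider one of these summands. The module $\overline{M_\chi}$ has simple head $S_\chi$. By (C4) and Proposition \ref{prop:tree}, its radical has no cuspidal composition factor. This radical is non-zero: indeed $\chi$ is a constituent of $KC^{r+1}$, so by (E2) it is an end of a non-cuspidal edge. Consequently every simple submodule of $\overline{M_\chi}$ lies in the radical, and is not cuspidal. Thus $\overline{B^{r+1}}$ has no non-zero cuspidal submodule.
\end{proof}

The applications to Brou\'e's conjecture and to the planar embedding of the tree follow from Theorem \ref{thm:main} by the results of \cite[\S 4]{Du1}, as explained in \cite[\S 3.3]{Du2}.

\end{document}
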